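\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vc}{{\bf c}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vo}{{\bf o}}
\newcommand{\vt}{{\bf t}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE \bf Periodic Multiple Translative Tilings}

\medskip
\centerline{\LARGE \bf in Three-Dimensional Space}

\vspace{1cm}
\centerline{\begin{minipage}{12cm}
{\bf Abstract.} We establish the periodic tiling conjecture for three-dimensional convex bodies at every multiplicity: {\it A convex body which admits a $k$-fold translative tiling of $\E^3$ also admits a periodic one, with the same $k$.} Moreover, unless the body is a two-flat zonotope, all its multiple translative tilings are periodic.
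\end{minipage}}

\vspace{0.4cm}
\hspace{1.1cm}{2020 MSC: 52C22, 05B45, 52B10}

\vspace{1cm}
\noindent
{\Large\bf 1. Introduction}

\bigskip\noindent
Suppose that $K$ is a convex body in $\E^n$, $X$ is a locally finite multiset in $\E^n$, and $k$ is a positive integer. The family $K+X$ is a {\it $k$-fold translative tiling}, and $K$ is a {\it $k$-fold translative tile}, if almost every point of $\E^n$ is covered by exactly $k$ members of the family. The tiling is {\it periodic} if $X$ is invariant under an $n$-dimensional lattice, that is, if $X$ is a finite union of translates of a single lattice. A body which has a onefold tiling with $X$ a lattice is a {\it parallelohedron}.

In 1954, Venkov \cite{venk} found that {\it a convex body with a onefold translative tiling is always a parallelohedron}. The same was proved by McMullen \cite{mcmu} in 1980. The periodic tiling conjecture (see Lagarias and Wang \cite{lawa}) predicted that, even without convexity, a set which tiles by translations can tile periodically. It holds in $\Z^2$ by a theorem of Bhattacharya \cite{bhat}, which Greenfeld and Tao \cite{gt2} extended to every multiplicity. On the other hand, Greenfeld and Tao \cite{gt1} disproved it in high dimensions. In 2026, a non-convex counterexample in $\E^3$ was announced by OpenAI \cite{open}, and Demaine and Langerman \cite{dela} showed that translative tiling of $\E^3$ by one polycube is undecidable.

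For multiple tilings, which go back to Furtw\"angler \cite{furt}, the theorem of Venkov and McMullen is not available. Thus the periodicity problem arises already for convex bodies: {\it Does every convex $k$-fold translative tile have a periodic $k$-fold tiling?}

In the plane the answer is yes. In 1994, Bolle \cite{boll} characterized the multiple lattice tilings by convex polygons. In 2000, Kolountzakis \cite{kolo} proved that, for a convex polygon other than a parallelogram, $X$ must be a finite union of translates of possibly different lattices. Later, Liu \cite{liu} showed that a single lattice suffices.

In 2012, Gravin, Robins and Shiryaev \cite{grs} showed that the three-dimensional multiple translative tiles are zonotopes. A zonotope is {\it two-flat} if its generators lie in the union of two planes. In 2013, Gravin, Kolountzakis, Robins and Shiryaev \cite{gkrs} proved that {\it in $\E^3$, if the tile is not two-flat, then $X$ is a finite union of translates of possibly different lattices}. They also constructed, for rational two-flat zonotopes, multiple tilings which are not of this form. From a finite union of translated lattices one can pass to a multiple lattice tiling (Liu \cite{liu}, see also Chan \cite{chan} and Yang \cite{yang}), but the multiplicity is not preserved. Consequently, these results leave the problem open in $\E^3$ for both kinds of zonotopes. For $k\le 5$, a positive answer follows from the classification of Han, Sriamorn, Yang and Zong \cite{hysz,hsyz1,hsyz2}. Here we settle the three-dimensional problem for all $k$.

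\medskip\noindent
{\bf Theorem 1.} {\it If a convex body has a $k$-fold translative tiling of $\E^3$, then it has a periodic $k$-fold translative tiling of $\E^3$.}

\medskip
It is a consequence of two structure theorems. The first one strengthens the main theorem of \cite{gkrs}, and the second one treats the exceptional family found there.

\medskip\noindent
{\bf Theorem 2.} {\it If a three-dimensional convex body is not a two-flat zonotope, then all its multiple translative tilings are periodic.}

\medskip\noindent
{\bf Theorem 3.} {\it Let $P$ be a two-flat zonotope which is neither a cylinder nor a parallelohedron, and let $P+X$ be a $k$-fold translative tiling of $\E^3$. Then there is a lattice $\Lambda$, with a half-open fundamental parallelotope $B$, such that $P+\bigl((X\cap B)+\Lambda\bigr)$ is a $k$-fold tiling. Moreover, $B$ can be chosen to contain any given bounded set.}

\medskip
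In contrast with \cite{dela}, we obtain the following consequence.

\medskip\noindent
{\bf Corollary 1.} {\it There is an algorithm which, given $k$ and a convex polytope in $\E^3$ whose vertices have algebraic coordinates, decides whether the polytope is a $k$-fold translative tile.}

\medskip\noindent
{\bf Remark 1.} One of our tools, projection along an edge, comes from the method of Han, Yang, Sriamorn and Zong \cite{hysz}: one looks at the wheel of tiles around an edge and projects along that edge, so that a belt becomes a polygon. They use it at single points to bound the length of a belt. We project a whole averaged tiling, and use the polygon to restrict its possible periods. The main new point is Lemma 12, which shows that these restrictions determine the periods up to commensurability. We make no claim for $n\ge 4$.

\medskip\noindent
{\bf Remark 2.} By \cite{hysz,hsyz1,hsyz2}, a three-dimensional tile which is neither a parallelohedron nor a cylinder has $k\ge 6$, and an example with $k\le 10$ is given in \cite{hsyz2}. Example 1, at the end of this paper, attains $k=6$.

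\vspace{0.6cm}
\noindent
{\Large\bf 2. Preparations}

\medskip\noindent
We first list four known results and then fix the notation.

\medskip\noindent
{\bf Definition 1.} A three-dimensional {\it zonotope} is a translate of a body
$$P=\sum_{\ve\in\cE}\left[-\tfrac12\ve,\tfrac12\ve\right],$$
where $\cE$ is a finite set of pairwise non-parallel vectors spanning $\E^3$. These vectors are the {\it generators}, and their signs may be changed freely. It is a {\it cylinder} if all generators but one are coplanar. The {\it belt} of a generator consists of the facets parallel to it.

\medskip\noindent
{\bf Lemma 1 (Venkov \cite{venk} and McMullen \cite{mcmu}).} {\it A three-dimensional zonotope is a parallelohedron exactly when none of its belts has more than six facets.}

\medskip\noindent
{\bf Lemma 2 (Gravin, Robins and Shiryaev \cite{grs}).} {\it A convex body which has a multiple translative tiling of $\E^3$ is a zonotope.}

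\medskip\noindent
{\bf Lemma 3 (Liu \cite{liu}).} {\it All multiple translative tilings of $\E^2$ by a convex polygon other than a parallelogram are periodic.}

\medskip\noindent
{\bf Lemma 4 (Shephard \cite{shep}).} {\it A three-dimensional zonotope can be dissected into finitely many parallelotopes, each spanned by three linearly independent generators.}

\medskip
A plane $\Pi$ spanned by generators is called a {\it facet plane}. Let $F_\Pi$ be the polygon, centered at $\vo$, generated by $\cE\cap\Pi$. Let $\vt(\Pi)$ be the sum of the generators outside $\Pi$, their signs being chosen so that they lie on one side of $\Pi$. The facets parallel to $\Pi$ are $F_\Pi\pm\frac12\vt(\Pi)$. For $\ve\in\cE\cap\Pi$, let $\vg(\Pi,\ve)$ be the sum of the other generators in $\Pi$, their signs being chosen so that they lie on one side of $\R\ve$. Both vectors are defined up to sign. Following \cite{gkrs}, we call the triple
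$$(\ve,\vg,\vt)=\bigl(\ve,\ \vg(\Pi,\ve),\ \vt(\Pi)\bigr)$$
a {\it frame} of $\Pi$. Since $\frac12\vt(\Pi)$ is the center of a facet, the vectors $\vt(\Pi)$ of different facet planes are not parallel. Similarly, $\frac12\vg(\Pi,\ve)$ is the midpoint of an edge of $F_\Pi$, so for fixed $\Pi$ the vectors $\vg(\Pi,\ve)$ are pairwise non-parallel.

Let $m=m(\ve)$ be the number of facet planes containing $\ve$, so that the belt of $\ve$ has $2m$ facets. Choose the signs of the other generators so that they lie strictly on one side of some plane containing $\ve$, and enumerate the facet planes containing $\ve$ as $\Pi_1,\ldots,\Pi_m$ in angular order. Let $\vg_i$ be the sum of the generators in $\Pi_i$ other than $\ve$, and put
$$\vt_i=\sum_{j>i}\vg_j-\sum_{j<i}\vg_j.\eqno(1)$$
Then $(\ve,\vg_i,\vt_i)$ is a frame of $\Pi_i$. Images under a projection will be marked by a bar. The projection of $P$ to the plane $\E^3/\R\ve$ is a $2m$-gon with edge vectors $\pm\bar\vg_i$ and edge midpoints $\pm\frac12\bar\vt_i$. Hence the $\bar\vg_i$ are pairwise non-parallel, and so are the $\bar\vt_i$.

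Next, assume that $P$ is two-flat but not a cylinder. We denote the two planes by $\Pi_a$ and $\Pi_b$, and their common line by $\ell$. The generators are $\va_1,\ldots,\va_p\in\Pi_a\setminus\ell$ and $\vb_1,\ldots,\vb_q\in\Pi_b\setminus\ell$, where $p,q\ge 2$, and possibly one more generator $\vc\in\ell$. The facet planes are $\Pi_a$, $\Pi_b$ and the $pq$ planes $\Pi_{ij}=\R\va_i+\R\vb_j$. Therefore
$$m(\va_i)=q+1,\qquad m(\vb_j)=p+1,\qquad m(\vc)=2.\eqno(2)$$
If $p=q=2$, then $P$ is a parallelohedron by Lemma 1. Otherwise the pair $\{\Pi_a,\Pi_b\}$ is unique. Indeed, if $p\ge 3$ say, then one of any two planes covering $\cE$ contains two of the $\va_i$ and so equals $\Pi_a$, and the other one must contain all the $\vb_j$.

Note also that, if $P$ is not a cylinder and some generator has $m=2$, then $P$ is two-flat, this generator is $\vc$, and all other generators have $m\ge 3$.

\medskip
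By a {\it measure} we always mean a signed Radon measure whose total variation on unit cubes is uniformly bounded. A family of measures with a common bound is relatively compact for weak convergence, tested on continuous functions of compact support. We write
$$\Delta_\vv\nu=\delta_\vv*\nu-\nu,$$
and call $\vv$ a {\it period} of $\nu$ if $\Delta_\vv\nu=0$. Because of the uniform bound, the periods of a nonzero atomic measure form a discrete group. The length measure on $[-\frac12\ve,\frac12\ve]$ is denoted by $\lambda_\ve$, and the area measure on $F_\Pi$ by $\sigma_\Pi$.

Suppose that $\nu$ is invariant under a lattice spanning a subspace $S$. The {\it projection of $\nu$ along $S$} is the measure $\pi\nu$ on the quotient by $S$ defined as follows: $\pi\nu(A)$ is the measure of one period of the cylinder over $A$, divided by the volume of a period in $S$. For every compactly supported measure $\theta$ we have
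$$\pi(\theta*\nu)=\bar\theta*\pi\nu.\eqno(3)$$
If $\nu$ is atomic, so is $\pi\nu$. If $\nu\ge 0$ has an atom, so has $\pi\nu$. Finally, if $S=\R\ve$ and $\ve$ is a period of $\nu$, then $\lambda_\ve*\nu$ is invariant under the whole line $\R\ve$ and is determined by its projection. In this case
$$\pi\nu=0\quad\Longrightarrow\quad\lambda_\ve*\nu=0.\eqno(4)$$

\medskip\noindent
{\bf Definition 2.} A {\it rational structure} of a real vector space is the $\Q$-span $V$ of a basis. A real subspace $S$ is {\it $V$-rational} if it is spanned by $S\cap V$.

\medskip
If $S$ and $S'$ are $V$-rational, there is a basis of $V$ in which both are coordinate subspaces. Hence $S\cap S'$ is $V$-rational and
$$(V+S)\cap(V+S')=V+(S\cap S').\eqno(5)$$

\vspace{0.6cm}
\noindent
{\Large\bf 3. Wheels and Projections}

\medskip\noindent
Throughout this section $P$ is a fixed three-dimensional zonotope.

\medskip\noindent
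{\bf Definition 3.} A measure $\omega\ge 0$ on $\E^3$ is {\it balanced} if every frame $(\ve,\vg,\vt)$ of every facet plane $\Pi$ satisfies
$$\sigma_\Pi*\Delta_\vt\,\omega=0\qquad\mbox{and}\qquad\lambda_\ve*\Delta_\vg\Delta_\vt\,\omega=0.\eqno(6)$$

\medskip
Differentiating the second identity in the direction $\ve$, we get
$$\Delta_\ve\Delta_\vg\Delta_\vt\,\omega=0.\eqno(7)$$
Weak limits of averages of translates of a balanced measure are balanced.

The next lemma is known in another language, see \cite{grs,gkrs}. We derive it from the adjacent wheels of Yang and Zong \cite{yz} and of \cite{hysz}.

\medskip\noindent
{\bf Lemma 5.} {\it If $P+X$ is a $k$-fold tiling, then $\mu=\sum_{\vx\in X}\delta_\vx$ is balanced.}

\medskip\noindent
{\bf Proof.} A set of sufficiently small diameter contains at most $k$ points of $X$, so $\mu$ is a measure in our sense. When we cross a plane parallel to $\Pi$ at a generic point, we enter as many tiles as we leave. This is the first identity of (6).

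Enumerate the edges of $P$ parallel to $\ve$ as $G_1,\ldots,G_{2m}$, so that $G_{j+1}=G_j+\vg_j$, where $\vg_{j+m}=-\vg_j$ and the indices are taken modulo $2m$. Let $F_j$ be the facet between $G_j$ and $G_{j+1}$. Let $L$ be a line parallel to $\ve$. Apart from a discrete set, the points $\vv\in L$ lie only on edges and facets of tiles which are parallel to $\ve$. For such a point, let $\alpha_j$ and $\beta_j$ count the $\vx\in X$ for which $\vv$ is a relative interior point of $G_j+\vx$ and of $F_j+\vx$, respectively.

Fix $i\le m$ and consider the half-plane which starts from $L$ in the direction $\vg_i$. Near $\vv$, it bounds $\alpha_i+\beta_i$ tiles on one side and $\alpha_{i+m+1}+\beta_{i+m}$ tiles on the other side. These numbers are equal. The opposite half-plane gives $\alpha_{i+1}+\beta_i=\alpha_{i+m}+\beta_{i+m}$. By subtraction,
$$\alpha_i-\alpha_{i+1}-\alpha_{i+m+1}+\alpha_{i+m}=0.$$
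By (1), the four edges involved are $G_i$, $G_i+\vg_i$, $G_i+\vt_i$ and $G_i+\vg_i+\vt_i$. Since this holds almost everywhere on every line $L$, the second identity of (6) follows. \hfill{$\Box$}

\medskip
Decompositions into periodic parts, as in (i) and (ii) below, are familiar from Laczkovich and R\'ev\'esz \cite{lare} and from Kari and Szabados \cite{kasz}. The parts may be signed. Statement (iii) recovers the positivity which we need.

\medskip\noindent
{\bf Lemma 6.} {\it Let $\rho\ge 0$ be a measure on $\E^d$ with atomic part $\nu\ne 0$. Suppose that $\Delta_{\vv_1}\cdots\Delta_{\vv_r}\rho=0$ for each tuple $(\vv_1,\ldots,\vv_r)$ in a finite family. Then there are atomic measures $\nu_1,\ldots,\nu_s$ with sum $\nu$, and discrete groups $H_1,\ldots,H_s$, such that for every $j$:

\smallskip
{\rm (i)} $H_j$ contains a member of each tuple;

{\rm (ii)} $\nu_j$ is $H_j$-invariant;

{\rm (iii)} some weak limit of averages of translates of $\rho$ is $H_j$-invariant and has an atom.}

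\medskip\noindent
{\bf Proof.} Fix a non-principal ultrafilter on the positive integers, and take all limits along it. For a finitely generated subgroup $H$ of $\E^d$, choose a basis of $H$, and let $A_n^H$ be the operator which averages the translates by those elements of $H$ whose coordinates lie in $[-n,n]$. For an atomic measure $\psi$, define an atomic measure $M_H\psi$ by
$$M_H\psi(\{\vx\})=\lim_n A_n^H\psi(\{\vx\}).$$
Summing over finite subsets of a unit cube, we see that $M_H\psi$ obeys the same uniform bound as $\psi$. The operator $M_H$ is linear and commutes with translations. Its values are $H$-invariant, and it fixes every $H$-invariant atomic measure.

Suppose that $\psi$ is atomic and $\Delta_{\vv_1}\cdots\Delta_{\vv_r}\psi=0$. Put $M_i=M_{\Z\vv_i}$, $\psi_0=\psi$ and $\psi_i=\psi_{i-1}-M_i\psi_{i-1}$. We claim that
$$\Delta_{\vv_{i+1}}\cdots\Delta_{\vv_r}\psi_i=0,\qquad 0\le i\le r.$$
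Indeed, the claim for $i-1$ says that $\Delta_{\vv_{i+1}}\cdots\Delta_{\vv_r}\psi_{i-1}$ has period $\vv_i$. So this measure is fixed by $M_i$, which is the claim for $i$. Thus $\psi_r=0$ and $\psi=\sum_iM_i\psi_{i-1}$. The $i$-th term has period $\vv_i$, and it inherits all periods and all difference equations of $\psi$.

The atomic part $\nu$ satisfies the same difference equations as $\rho$. Apply this splitting for one tuple after another, and discard the zero terms. We obtain a decomposition of $\nu$, with discrete groups, which satisfies (i) and (ii). Among all such decompositions choose one with $s$ minimal. If $M_{H_j}\nu=0$, then
$$\nu=\sum_{i\ne j}\left(\nu_i-M_{H_j}\nu_i\right)$$
is a shorter one. Hence $M_{H_j}\nu(\{\vx\})>0$ for some $\vx$. The weak limit of $A_n^{H_j}\rho$ is $H_j$-invariant. Since $\rho\ge\nu\ge 0$, its mass at $\vx$ is at least $M_{H_j}\nu(\{\vx\})$. This proves (iii). \hfill{$\Box$}

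\medskip\noindent
{\bf Lemma 7.} {\it Suppose that a measure $\rho$ on $\E^d$ has an atom and is invariant under a $d$-dimensional lattice $H$. If $\Delta_{\vv_1}\cdots\Delta_{\vv_r}\rho=0$, then some $\vv_i$ belongs to $\Q H$.}

\medskip\noindent
{\bf Proof.} The atomic part of $\rho$ is a nonzero summable function on $\E^d/H$. If $\vv\notin\Q H$, all orbits of the translation by $\vv$ on this torus are infinite, so $\Delta_\vv$ is injective on summable functions. \hfill{$\Box$}

\medskip
The following computation is essentially that of Liu \cite[Section 4]{liu}.

\medskip\noindent
{\bf Lemma 8.} {\it Consider the belt of a generator $\ve$. Let $W$ be a $\Q$-subspace of $\E^3$ which contains $\vg_i$ or $\vt_i$ for every $i$, and suppose that $I=\{i:\ \vt_i\notin W\}$ is not empty. Then $m-|I|$ is odd, and $\vt_i\equiv\pm\vt_j\pmod W$ for all $i,j\in I$.}

\medskip\noindent
{\bf Proof.} Let $j_1<\ldots<j_r$ be the indices with $\vg_j\notin W$. By (1) we have $r\ge 1$, and by assumption all $\vt_{j_s}$ lie in $W$. Modulo $W$, we get
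$$\vo\equiv\vt_{j_s}-\vt_{j_{s+1}}\equiv\vg_{j_s}+\vg_{j_{s+1}}.$$
Hence $\vg_{j_s}\equiv(-1)^s\vy$ for some $\vy\notin W$. Now $\vt_{j_1}\equiv\vo$ shows that $r$ is odd. If $i$ is none of the $j_s$, one of the two sums in (1) has an even number of these alternating terms and the other has an odd number. Thus $\vt_i\equiv\pm\vy$. In particular, $I$ is the complement of $\{j_1,\ldots,j_r\}$. \hfill{$\Box$}

\medskip\noindent
{\bf Definition 4.} Let $m(\ve)\ge 3$. A $\Q$-subspace of $\E^3$ {\it fits} $\ve$ if it contains all of $\vt_1,\ldots,\vt_m$ when $m$ is odd, and all but at most one of them when $m$ is even. A $\Q$-subspace of $\E^3/\R\ve$ fits $\ve$ if its preimage does.

\medskip
Two subspaces which fit $\ve$ have at least two of the $\vt_i$ in common. Consequently, {\it at most one rational structure of the plane $\E^3/\R\ve$ fits $\ve$}.

The next lemma carries the planar results of Bolle \cite{boll} and Liu \cite{liu} over to projections of balanced measures.

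\medskip\noindent
{\bf Lemma 9.} {\it Let $m(\ve)\ge 3$. Let $\omega$ be a balanced measure with a nonzero period in $\R\ve$, and suppose that its projection $\rho$ along $\R\ve$ has an atom. Then the atomic part of $\rho$ is invariant under a two-dimensional lattice. The $\Q$-span $N$ of this lattice fits $\ve$ and contains the images of all periods of $\omega$. Moreover,
$$\bar\vt_i\notin N\quad\Longrightarrow\quad\bar\vg_i\in N\ \mbox{ and }\ \bar\vt_i\in N+\R\bar\vg_i.\eqno(8)$$}

\noindent
{\bf Proof.} By (3) and (6), for all $i$ we have
$$\bar\sigma_{\Pi_i}*\Delta_{\bar\vt_i}\rho=0\qquad\mbox{and}\qquad\Delta_{\bar\vg_i}\Delta_{\bar\vt_i}\rho=0,\eqno(9)$$
where $\bar\sigma_{\Pi_i}$ is a nonzero positive measure on the line $\R\bar\vg_i$. Apply Lemma 6 to $\rho$ and the pairs $(\bar\vg_i,\bar\vt_i)$. Let $H$ be one of the resulting groups, and let $\rho'$ be the corresponding weak limit, which also satisfies (9). A line through the origin contains at most one $\bar\vg_i$ and at most one $\bar\vt_i$. Since $m\ge 3$, the group $H$ is two-dimensional. Put $N=\Q H$.

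Assume that $\bar\vt_i\notin N$. Then $\bar\vg_i\in N$ by Lemma 7, so $\rho'$ can be projected along $\R\bar\vg_i$. By (3) and (9), the image of $\bar\vt_i$ is a period of this projection. Lemma 7 with $d=1$ now gives $\bar\vt_i\in N+\R\bar\vg_i$. This is (8).

If $\bar\vt_i,\bar\vt_j\notin N$ with $i\ne j$, then Lemma 8, (8) and (5) imply
$$\bar\vt_i\in(N+\R\bar\vg_i)\cap(N+\R\bar\vg_j)=N,$$
which is absurd. So there is at most one such index, and by Lemma 8 there is none if $m$ is odd. Thus $N$ fits $\ve$.

It follows that all the groups given by Lemma 6 have the same $\Q$-span $N$. Their intersection is a two-dimensional lattice which preserves the atomic part of $\rho$. The group of all periods of this atomic part is discrete and contains this lattice, so it lies in $N$. It contains the images of the periods of $\omega$. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 4. Rational Structures}

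\medskip\noindent
In this section we assume that $P$ {\it is neither a cylinder nor a two-flat zonotope with $p=q=2$}. Let $\cE^*$ be the set of generators with $m\ge 3$. As noted in Section 2, either $\cE^*=\cE$, or $P$ is two-flat and $\cE^*=\cE\setminus\{\vc\}$.

\medskip\noindent
{\bf Definition 5.} Let $V$ be a rational structure of $\E^3$. For a generator $\ve$, put $V_\ve=V+\R\ve$ if the line $\R\ve$ is $V$-rational, and $V_\ve=V$ otherwise. We say that $V$ is {\it adapted} to $P$ if $V_\ve$ fits $\ve$ for every $\ve\in\cE^*$.

\medskip
By (5), any two different generators satisfy
$$V_\ve\cap V_{\ve'}=V.\eqno(10)$$

\medskip\noindent
{\bf Lemma 10.} {\it If a balanced measure $\omega$ has an atom and is invariant under a three-dimensional lattice $H$, then $V=\Q H$ is adapted to $P$.}

\medskip\noindent
{\bf Proof.} Let $(\ve,\vg,\vt)$ be a frame of $\Pi$. Apply Lemma 7 to $\omega$ and, when they are defined, to its projections along $\R\ve$ and along $\Pi$. By (7), (6) and (3), we obtain three facts.

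\smallskip
(a) One of $\ve$, $\vg$ and $\vt$ lies in $V$.

(b) If $\R\ve$ is $V$-rational, then $\vg$ or $\vt$ lies in $V+\R\ve$.

(c) If $\Pi$ is $V$-rational, then $\vt\in V+\Pi$.

\smallskip
Let $\ve\in\cE^*$. If $\R\ve$ is $V$-rational, the image of $V$ in $\E^3/\R\ve$ is the space $N$ of Lemma 9, and so $V_\ve$ fits $\ve$.

Assume that $\R\ve$ is not $V$-rational. By (a), Lemma 8 applies with $W=V$. Let $\vt_i\notin V$, so that $\vg_i\in V$. We claim that $\vt_i\in V+S_i$ for some $V$-rational subspace $S_i\subseteq\Pi_i$. If $\Pi_i$ is $V$-rational, this is (c). Otherwise $V\cap\Pi_i\subset\R\vg_i$. Let $\ve'\ne\ve$ be a generator in $\Pi_i$. The vector $\vg(\Pi_i,\ve')$ is not parallel to $\vg_i$, so it is not in $V$. Hence (a) gives $\ve'\in V$, and $\ve'$ is parallel to $\vg_i$. Thus $\ve$ and $\ve'$ are the only generators in $\Pi_i$, and $(\ve',\ve,\vt_i)$ is a frame. Since $V\cap\Pi_i\subset\R\ve'$, we have $\ve\notin V+\R\ve'$. By (b), the claim holds with $S_i=\R\ve'$.

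Suppose that $\vt_i,\vt_j\notin V$ with $i\ne j$. Then $S_i\cap S_j$ is a $V$-rational subspace of $\R\ve$, and so it is zero. Lemma 8 and (5) give $\vt_i\in V$, a contradiction. Therefore at most one $\vt_i$ lies outside $V$, and by Lemma 8 none does if $m$ is odd. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 11.} {\it Let $H$ be a discrete group of rank at most two which contains a member of every frame. Suppose that some $H$-invariant balanced measure $\omega$ has an atom. Then $P$ is two-flat, and either $\va_1,\ldots,\va_p\in H\subset\Pi_a$ or $\vb_1,\ldots,\vb_q\in H\subset\Pi_b$. Moreover, $H$ is contained in an adapted rational structure $V$ for which $\Pi_a$ and $\Pi_b$ are $V$-rational.}

\medskip\noindent
{\bf Proof.} That $P$ is two-flat is essentially shown in \cite[Section 6]{gkrs}. Here is a short argument. Let $\eta\ne 0$ be a linear functional vanishing on $H$, and let $\cE'$ consist of the generators on which $\eta\ne 0$, with signs chosen so that $\eta>0$. Suppose that $\cE'$ spans $\E^3$. Then it generates a pointed three-dimensional cone. Take a facet of this cone, with plane $\Pi$, and a generator $\ve\in\cE'$ on an edge of this facet. The members of $\cE'$ outside $\Pi$ lie on one side of $\Pi$, and those in $\Pi\setminus\R\ve$ lie on one side of $\R\ve$. Both sets are nonempty. Hence $\eta$ vanishes on none of $\ve$, $\vg(\Pi,\ve)$ and $\vt(\Pi)$, contrary to the assumption on $H$.

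So $\cE'$ lies in a plane. If $H$ had rank at most one, we could choose $\eta$ vanishing on at most one generator, and $P$ would be a cylinder. Therefore $H$ spans $\ker\eta$, the zonotope $P$ is two-flat, and by symmetry we may assume that $\ker\eta=\Pi_a$.

Put $\vu_0=\vt(\Pi_a)$ and $\vu_j=\vg(\Pi_b,\vb_j)$ for $1\le j\le q$. These vectors lie in $\Pi_b$. The point $\frac12\vu_0$ is a vertex of $F_{\Pi_b}$ or the midpoint of an edge parallel to $\vc$, while $\frac12\vu_j$ is the midpoint of an edge parallel to $\vb_j$. Hence $\vu_0,\ldots,\vu_q$ are pairwise non-parallel. Since $\Pi_{ij}\cap\Pi_b=\R\vb_j$, we have
$$\vt(\Pi_{ij})\in\pm\vu_j+\Z\va_1+\ldots+\Z\va_p.\eqno(11)$$
As $q\ge 2$, there is a $j\ge 1$ with $\vu_j\notin\Pi_a$. For this $j$, only the first member of the frame $(\va_i,\vb_j,\vt(\Pi_{ij}))$ lies in $\Pi_a$. Thus $\va_i\in H$ for all $i$.

Now project along $\R\va_i$, and identify the quotient with $\Pi_b$. Lemma 9 gives a rational structure $N_i$ of $\Pi_b$ which fits $\va_i$ and contains the image of $H$. By (11), it contains all of $\vu_0,\ldots,\vu_q$ if $q+1$ is odd, and all but at most one of them otherwise. So any two of the $N_i$ share two non-parallel vectors, and
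$$N_1=\ldots=N_p=:N.$$
The image of $H$ is a nonzero subgroup of $\ell$. Hence $N\cap\ell=\Q\vf$ for some $\vf\ne\vo$, and there are nonzero rational numbers $r_1$ and $r_2$ with $\va_1\in r_1\vf+\R\va_2$ and $\va_2\in r_2\vf+\R\va_1$. This means that
$$\vf=r_1^{-1}\va_1+r_2^{-1}\va_2\in\Q H.$$
Consequently $V=\Q H+N$ has dimension three over $\Q$. It is a rational structure, and both $\Pi_a$ and $\Pi_b$ are $V$-rational.

It remains to check that $V$ is adapted. The space $V_{\va_i}=N+\R\va_i$ fits $\va_i$. The facet planes containing $\vb_j$ are $\Pi_b,\Pi_{1j},\ldots,\Pi_{pj}$. We have $\vt(\Pi_b)\in H$. By (8) and (11), either $\vu_j\in N$, or $\vb_j\in N$ and $\vu_j\in N+\R\vb_j$. In both cases all $\vt(\Pi_{ij})$ lie in $V_{\vb_j}$. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 12.} {\it At most one rational structure is adapted to $P$.}

\medskip\noindent
{\bf Proof.} Suppose that $V\ne V'$ are both adapted, and put $W=V\cap V'$. Dimensions of $\Q$-spaces are taken over $\Q$, so $\dim W\le 2$. For $\ve\in\cE^*$, call the $\vt_i$ lying in $V_\ve\cap V'_\ve$ the {\it common vectors} of $\ve$. There are at least two, and any two of them form, together with $\ve$, a basis of $\E^3$.

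Call $\ve\in\cE^*$ {\it double} if $\R\ve$ is both $V$-rational and $V'$-rational. In this case the images of $V$ and $V'$ in $\E^3/\R\ve$ are rational structures which fit $\ve$, so $V_\ve=V'_\ve$. By (10), two double generators would force $V=V'$. Hence there is at most one, and we denote it by $\ve_0$ if it exists.

We first show that
$$\dim W=2,\eqno(12)$$
distinguishing three cases.

\smallskip\noindent
{\bf Case 1.} {\it For some $\ve\in\cE^*$, the line $\R\ve$ is neither $V$-rational nor $V'$-rational.} Then the common vectors of $\ve$ lie in $W$, and (12) holds.

\smallskip\noindent
{\bf Case 2.} {\it There is a double generator $\ve_0$.} Take another $\ve\in\cE^*$. By symmetry, assume that $\R\ve$ is not $V'$-rational. Its common vectors lie in $V'\cap V_\ve$. Since $V'\subset V_{\ve_0}$, they lie in $V$ by (10). Again (12) holds.

\smallskip\noindent
{\bf Case 3.} {\it Each $\ve\in\cE^*$ spans a line which is rational for exactly one of $V$ and $V'$.} Write $\cE^*=\mathcal A\cup\mathcal B$, where $\mathcal A$ corresponds to $V$ and $\mathcal B$ to $V'$. Suppose that $\dim W\le 1$. For $\ve\in\mathcal A$, the space
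$$W(\ve)=V'\cap(V+\R\ve)$$
contains the common vectors of $\ve$, and so has dimension at least two.

Assume that $\ve_1,\ve_2,\ve_3\in\mathcal A$ form a basis of $\E^3$. The space $W(\ve_1)\cap W(\ve_2)$ is nonzero and, by (10), is contained in $W$. So $\dim V'/W=2$. Choose $\vx_i\in W(\ve_i)\setminus W$, and write $\vx_i\equiv s_i\ve_i\pmod V$, where $s_i\ve_i\notin V$. There are rational numbers $r_i$, not all zero, with $\sum r_i\vx_i\in W$. Then $\sum r_is_i\ve_i\in V$. But $V$ is the direct sum of the three spaces $V\cap\R\ve_i$, so $r_is_i\ve_i\in V$ for each $i$, a contradiction. Hence $\mathcal A$ lies in a plane. Likewise, $\mathcal B$ lies in a plane.

We deduce that $P$ is two-flat and that, up to interchanging names,
$$\mathcal A=\{\va_1,\ldots,\va_p\},\qquad\mathcal B=\{\vb_1,\ldots,\vb_q\}.$$
If $\cE^*=\cE$, this is clear, since by (2) no generator lies in both planes. Otherwise $P$ is two-flat with a generator $\vc$, and we may assume that $p\ge 3$. Two of the $\va_i$ belong to the same set, say $\mathcal A$. Then $\mathcal A\subset\Pi_a$, so all $\vb_j$ belong to $\mathcal B$. Then $\mathcal B\subset\Pi_b$, so all $\va_i$ belong to $\mathcal A$.

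Now $V'$ fits every $\va_i$ and $V$ fits every $\vb_j$. By (2), at most $p$ of the $pq$ vectors $\vt(\Pi_{ij})$ lie outside $V'$, and none if $q$ is even. At most $q$ of them lie outside $V$, and none if $p$ is even. So the number of those in $W$ is at least $pq$, $p(q-1)$, $(p-1)q$ or $pq-p-q$, according as neither of $p$ and $q$, only $q$, only $p$, or both are odd. In each case this number is at least three. These vectors are pairwise non-parallel, which contradicts $\dim W\le 1$. Thus (12) is proved.

\smallskip
Next we show that {\it the common vectors of every $\ve\in\cE^*$ other than $\ve_0$ lie in $W$}. By symmetry, assume that $\R\ve$ is not $V'$-rational, and let $\vt\in V'\cap V_\ve$ be a common vector. If $\vt\notin W$, then $\R\ve$ is $V$-rational and, by (12),
$$V'=W+\Q\vt\subset V+\R\ve.$$
Since $V'\cap\R\ve=\{\vo\}$, the three-dimensional space $V'$ embeds in the two-dimensional space $(V+\R\ve)/\R\ve$, which is impossible.

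Let $\eta\ne 0$ be a real linear functional vanishing on $W$. For $\ve\in\cE^*$ other than $\ve_0$, it vanishes on the common vectors of $\ve$, and therefore $\eta(\ve)\ne 0$. So the only generators which can lie in $\ker\eta$ are $\ve_0$ and $\vc$. They cannot both do so, because then $\ker\eta$ would be $\Pi_a$ or $\Pi_b$, and would contain a third generator. Hence $\eta$ vanishes on at most one generator.

Choose the signs of all generators so that $\eta\ge 0$. They generate a pointed three-dimensional cone, which has at least three edges. Let $\ve$ be a generator on an edge, different from $\ve_0$ and $\vc$. The other generators lie strictly on one side of a plane containing $\ve$, so the present signs may be used to define the vectors $\vg_i$ of its belt. Then $\eta(\vg_i)\ge 0$ for all $i$, with equality for at most one $i$. By (1) we have $\vt_i-\vt_{i+1}=\vg_i+\vg_{i+1}$, and so
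$$\eta(\vt_1)>\eta(\vt_2)>\ldots>\eta(\vt_m).$$
But $\eta$ vanishes on at least two of the $\vt_i$, namely on the common vectors of $\ve$. This contradiction completes the proof. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 5. Proofs for the Theorems}

\medskip\noindent
Let $P+X$ be a $k$-fold tiling, where $P$ is a body as in Theorem 2 or Theorem 3. By Lemmas 1 and 2, it is a zonotope satisfying the assumption of Section 4. By Lemma 5 and (7), we may apply Lemma 6 to $\mu=\sum_{\vx\in X}\delta_\vx$ and the family of all frames. We get
$$\mu=\nu_1+\ldots+\nu_s,\eqno(13)$$
where $\nu_j$ is atomic and invariant under a discrete group $H_j$. Each $H_j$ contains a member of every frame, and preserves some balanced measure with an atom. By Lemmas 10, 11 and 12, {\it all the groups $H_j$ lie in one and the same adapted rational structure $V$}.

\medskip\noindent
{\bf Proof of Theorem 2.} Since $P$ is not two-flat, Lemma 11 shows that every $H_j$ has rank three. These lattices all lie in $V$, so their intersection is a three-dimensional lattice. By (13), it preserves $X$. \hfill{$\Box$}

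\medskip\noindent
{\bf Proof of Theorem 3.} If every $H_j$ has rank three, then $X$ is periodic as above, and we take for $\Lambda$ a large multiple of a lattice of periods. Otherwise, by Lemma 11, the planes $\Pi_a$ and $\Pi_b$ are $V$-rational, and so is $\ell$. Collect the terms of (13) as
$$\mu=\mu_0+\mu_a+\mu_b,$$
according as $H_j$ spans $\E^3$, $\Pi_a$ or $\Pi_b$. Choose a basis of $V$ consisting of $\vf\in\ell$, $\vv\in\Pi_b$ and $\vw\in\Pi_a$. After multiplying it by a positive integer, we may assume that

\smallskip
$\mu_0$ has the periods $\vf$, $\vv$ and $\vw$;

$\mu_a$ has the periods $\vf$, $\vw$ and $\va_1,\ldots,\va_p$;

$\mu_b$ has the periods $\vf$, $\vv$ and $\vb_1,\ldots,\vb_q$.

\smallskip\noindent
We claim that, after a further multiplication,
$$\lambda_{\va_i}*\Delta_{n\vv}\mu_a=0\qquad\mbox{and}\qquad\lambda_{\vb_j}*\Delta_{n\vw}\mu_b=0\eqno(14)$$
hold for all $i$, $j$ and all integers $n$.

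By symmetry it suffices to treat the first identity, and we may assume that $\mu_a\ne 0$. Then $\va_i\in V$ by Lemma 11. Let $\omega$ be a weak limit of the averages of $\mu$ over longer and longer intervals of $\Z\va_i$. It is balanced and has period $\va_i$. Let $\rho=\pi\omega$ be its projection along $\R\va_i$, and let $\nu$ be the atomic part of $\rho$. The measure $\Delta_{n\vv}\mu=\Delta_{n\vv}\mu_a$ has period $\va_i$, so it is not changed by the averaging. Therefore $\Delta_{n\vv}\omega=\Delta_{n\vv}\mu_a$, and
$$\pi(\Delta_{n\vv}\mu_a)=\Delta_{n\bar\vv}\rho=\Delta_{n\bar\vv}\nu,\eqno(15)$$
where the last equality holds because the left side is atomic. If $\nu\ne 0$, then by Lemma 9 it is invariant under a lattice whose $\Q$-span fits $\va_i$. The image of $V$ is also a rational structure which fits $\va_i$, so the two coincide. Thus, in any case, a positive multiple of $\bar\vv$ is a period of $\nu$. Now (14) follows from (15) and (4).

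All these properties survive if the basis is multiplied once more. So we may assume that
$$B=\left[-\tfrac12,\tfrac12\right)\vf+\left[-\tfrac12,\tfrac12\right)\vv+\left[-\tfrac12,\tfrac12\right)\vw$$
contains the given bounded set. Put $\Lambda=\Z\vf+\Z\vv+\Z\vw$, and consider the slabs
$$S_n=\Pi_a+\left[n-\tfrac12,n+\tfrac12\right)\vv,\qquad T_n=\Pi_b+\left[n-\tfrac12,n+\tfrac12\right)\vw,\qquad n\in\Z.$$
Let $\mu'_a$ be the measure which equals $\delta_{n\vv}*\mu_a$ on each $S_n$, and let $\mu'_b$ be the measure which equals $\delta_{n\vw}*\mu_b$ on each $T_n$. Both are $\Lambda$-invariant. Hence
$$\mu'=\mu_0+\mu'_a+\mu'_b$$
is $\Lambda$-invariant, and it agrees with $\mu$ on $B\subset S_0\cap T_0$. In other words, $\mu'$ is the counting measure of the multiset $(X\cap B)+\Lambda$.

On $S_n$ we have $\mu'_a-\mu_a=\Delta_{n\vv}\mu_a$. Since the slabs $S_n$ are unions of lines parallel to $\va_i$, convolution with $\lambda_{\va_i}$ commutes with restriction to them. So (14) gives
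$$\lambda_{\va_i}*(\mu'_a-\mu_a)=0,\qquad 1\le i\le p.\eqno(16)$$
We conclude with an observation which was used in \cite{gkrs} to build non-periodic tilings. Any three linearly independent generators include some $\va_i$. Hence the indicator function of each parallelotope in Lemma 4 is the convolution of some $\lambda_{\va_i}$ with a compactly supported measure. By (16), we get ${\bf 1}_P*(\mu'_a-\mu_a)=0$. In the same way, ${\bf 1}_P*(\mu'_b-\mu_b)=0$. Therefore
$${\bf 1}_P*\mu'={\bf 1}_P*\mu=k$$
almost everywhere, as required. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Theorem 1.} By Lemma 2, the body is a zonotope $P$. There are three cases.

\smallskip\noindent
{\bf Case 1.} {\it $P$ is a parallelohedron.} Take $k$ translates of a lattice tiling.

\smallskip\noindent
{\bf Case 2.} {\it $P=D+[-\frac12\ve,\frac12\ve]$ is a cylinder but not a parallelohedron.} Then the polygon $D$ is not a parallelogram. Choose a plane parallel to $D$ which contains no facet of a tile. The section of the tiling by this plane is a $k$-fold tiling by translates of $D$. After a translation we write it as $D+Y$, with $Y$ in the plane of $D$. It is periodic by Lemma 3. Hence $P+(Y+\Z\ve)$ is a periodic $k$-fold tiling of $\E^3$.

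\smallskip\noindent
{\bf Case 3.} {\it $P$ is neither a parallelohedron nor a cylinder.} Apply Theorem 2 or Theorem 3. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Corollary 1.} We use the classical argument of Wang \cite{wang}. Let $P$ be the polytope, and for $n=1,2,\ldots$ consider two statements.

\smallskip
$(A_n)$ Finitely many translates of $P$, all meeting $[-n,n]^3$, cover every point of this cube at least $k$ times, and no point of $\E^3$ is interior to more than $k$ of them.

$(B_n)$ There is a $k$-fold tiling $P+(Y+\Lambda)$, where $Y$ consists of at most $n$ points of $[-n,n]^3$, and $\Lambda$ is a lattice of determinant at least $1/n$ with a basis in $[-n,n]^3$.

\smallskip\noindent
In $(A_n)$ the number of translates is bounded by comparing volumes. In $(B_n)$ only a computably bounded number of tiles meet a fundamental parallelotope. So both are first-order statements over the reals with algebraic parameters, and can be decided by Tarski's algorithm \cite{tars}. If $P$ is a $k$-fold tile, all $(A_n)$ are true and, by Theorem 1, some $(B_n)$ is true. If it is not, all $(B_n)$ are false and, by compactness, some $(A_n)$ is false. Testing $n=1,2,\ldots$ in turn, we reach the answer after finitely many steps. \hfill{$\Box$}

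\medskip\noindent
{\bf Example 1.} Let $P$ be the two-flat zonotope generated by
$$\va_1=\left(\tfrac75,2,0\right),\quad\va_2=\left(\tfrac35,1,0\right),\quad\va_3=\left(\tfrac25,1,0\right),\quad\vb_1=(0,0,1),\quad\vb_2=(1,0,1).$$
It is not a cylinder. By (2) the belt of $\vb_1$ has eight facets, so it is not a parallelohedron. We show that {\it $P+\Z^3$ is a sixfold tiling}.

The hexagon $D$ generated by the $\va_i$ tiles the $xy$-plane with the lattice spanned by $\va_1+\va_2=(2,3,0)$ and $\va_2+\va_3=(1,2,0)$, which is $\Z^2\times\{0\}$. Sweeping the prism $D+[\vo,\vb_1]$ along $\vb_2$, we dissect $P$ into translates of five pieces: the prisms $D+[\vo,\vb_1]$ and $D+[\vo,\vb_2]$, and the three parallelotopes spanned by $\va_i$, $\vb_1$ and $\vb_2$. Each prism forms a onefold tiling with $\Z^3$. Since $\vb_1$ and $\vb_2$ form a basis of $\Z\times\{0\}\times\Z$, the $i$-th parallelotope forms with $\Z^3$ a tiling whose multiplicity is the second coordinate of $\va_i$. The total multiplicity is $1+1+2+1+1=6$. In view of Remark 2, six is the least multiplicity of a three-dimensional tile which is neither a parallelohedron nor a cylinder.

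\end{document}
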